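# A short proof of Czédli's forbidden marriage and two-pendant four-crown theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czédli proved that the congruence lattice of a slim planar semimodular lattice has the forbidden marriage property and the two-pendant four-crown property. We prove this directly from the definitions, using four short lemmas about meet-irreducible elements. The proof needs no diagrams, no structure theory, no reduction to rectangular lattices, and no Swing Lemma.

## 1. Introduction

All lattices are finite. We write $x\prec y$ if $y$ covers $x$, and $x\parallel y$ if $x$ and $y$ are incomparable. A lattice is *semimodular* if $a\prec b$ implies that $b\vee x$ covers or equals $a\vee x$, for every $x$.

A planar semimodular lattice is *slim* if its join-irreducible elements form a union of two chains. This is one of the three equivalent definitions listed in [3, Section 2]. Section 5 shows how to start instead from the absence of $M_3$ sublattices.

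**Theorem** (Czédli [3, Theorem 4.3]). *Let $L$ be a slim planar semimodular lattice, and let $P$ be the poset of nonzero join-irreducible congruences of $L$. Coverings below are taken in $P$.*

**(i) Forbidden marriage.** *Two distinct lower covers of a maximal element of $P$ have no common lower cover.*

**(ii) Two-pendant four-crown.** *There are no distinct elements $\alpha_1,\dots,\alpha_4$, $\xi_1,\dots,\xi_4$, $\pi_1,\pi_2$ of $P$ such that every $\alpha_i$ is maximal and, with indices modulo $4$,*
$$\xi_i\prec\alpha_i,\alpha_{i+1}\ \text{ for all } i,\qquad \pi_1\prec\xi_1,\xi_3,\qquad \pi_2\prec\xi_2,\xi_4 .$$

The coverings in (ii) are those of the poset $R$ of [3]. Thus (ii) excludes every cover-preserving copy of $R$ whose maximal elements are maximal in $P$.

**Previous proofs.** Czédli first passes to a rectangular lattice by the extension theorem of Grätzer and Knapp [10]. He then develops the theory of lamps. It rests on his multifork structure theorem and trajectory coloring theorem [1], and on his $\mathcal C_1$-diagrams [2].

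The simplest earlier proof I know is Grätzer's [9], where (i) is called the No Child Property. It avoids lamps, but it takes three theorems as input: the rectangular extension theorem, the existence of $\mathcal C_1$-diagrams, and the Swing Lemma [7]. It then argues with the slopes and positions of edges in a diagram.

**What is new.** The theorem is Czédli's; the contribution here is the proof in Sections 2–4. It uses none of the theorems just mentioned and cites no other result in their place. It works in $L$ itself and invokes semimodularity once, in Lemma 1. The description of $P$ that takes the place of lamps and the Swing Lemma is proved in full in Lemma 3.

**Sources of the ideas.**

- The left–right order is that of Kelly and Rival [11]. We define it through the join coordinates used in [2].
- Our arrow relation is an explicit form of the dual of Day's dependency relation [5], and Lemma 3 follows the classical pattern of [6, Lemma 2.36]. For rectangular lattices, the arrow corresponds to Czédli's relation on trajectories [1, Definition 4.3]. He notes in [3, Section 1] that the dual dependency relation could give such a description of $P$.
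- Lemma 4(a) and Lemma 4(c) are counterparts of [3, Lemma 3.2] and of the Key Lemma of Czédli and Grätzer [4], respectively.
- The proof of (ii) follows Czédli's plan, with one chain of inequalities replacing his geometric argument.

## 2. Left and right

Choose maximal chains $C$ and $D$ of $L$ that together contain all join-irreducible elements. For $x\in L$, let $\ell(x)$ be the largest element of $C$ that is $\le x$, and let $r(x)$ be the largest such element of $D$. Then $x=\ell(x)\vee r(x)$, so
$$x\le y\iff \ell(x)\le\ell(y)\ \text{ and }\ r(x)\le r(y).$$
Also $\ell(x\wedge y)=\min\{\ell(x),\ell(y)\}$, and likewise for $r$.

Say that $x$ is *left of* $y$, written $x\lhd y$, if $\ell(x)>\ell(y)$ and $r(x)<r(y)$. This relation is transitive, and $x\parallel y$ holds exactly when $x\lhd y$ or $y\lhd x$. Exchanging $C$ and $D$ exchanges left and right.

Say that $y$ is *between* $x$ and $z$ if $x\lhd y\lhd z$ or $z\lhd y\lhd x$. Among any three pairwise incomparable elements, one is between the other two. Comparing coordinates gives
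$$y\text{ is between }x\text{ and }z\quad\Longrightarrow\quad x\wedge z\le y\le x\vee z. \tag{1}$$
Call $y$ *inner* if it is between some two elements of $L$.

Let $M$ be the set of meet-irreducible elements, that is, the elements $m$ with exactly one upper cover $m^*$. We often use that $x>m$ implies $x\ge m^*$ for $m\in M$.

**Lemma 1.** *Let $m\in M$. If $x\nleq m$, $z\nleq m$ and $x\wedge z\le m$, then $m$ is between $x$ and $z$.*

*Proof.* Let $c$ be the successor of $\ell(m)$ in $C$. Then $\ell(m)\prec c\nleq m$, so semimodularity gives $m\vee c=m^*$. Hence $\ell(m^*)>\ell(m)$.

Since $x\wedge z\le m$, some $w\in\{x,z\}$ satisfies $\ell(w)\le\ell(m)<\ell(m^*)$. This excludes both $w>m$ and $w\lhd m$. As $w\nleq m$, we get $m\lhd w$. Symmetrically, one of $x,z$ is left of $m$. ∎

For $m,n\in M$, define
$$m\to n\quad\iff\quad m\text{ is inner},\quad m\parallel n,\quad\text{and}\quad m\le n^*.$$
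If $m\to n$, then $m<n^*$, and so $m^*\le n^*$.

**Lemma 2.**

(a) *If $m\in M$ is inner and $x\lhd m$, then there is $n\in M$ with $x\le n\lhd m$ and $m\to n$. The same holds with left and right exchanged.*

(b) *If $m\to n$ and $k\in M$ is between $m$ and $n$, then $k\to n$.*

*Proof.* (a) Choose $n\in L$ maximal subject to $x\le n\lhd m$, and let $v>n$. Maximality excludes $v\lhd m$. We cannot have $m\lhd v$, which would give $n\lhd v$, or $v\le m$, which would give $n\le m$. So $v>m$. Thus $n\vee m$ is the least element strictly above $n$. Hence $n\in M$ and $m\le n^*$.

(b) The element $k$ is inner, $k\parallel n$, and $k\le m\vee n\le n^*$ by (1). ∎

## 3. Congruences

Let $\operatorname{con}(u,v)$ be the least congruence identifying $u$ and $v$. For $m\in M$, put $\theta_m=\operatorname{con}(m,m^*)$, and call $m$ a *representative* of $\theta_m$. For every congruence $\theta$,
$$u\mathrel{\theta}v,\quad u\le m,\quad v\nleq m\quad\Longrightarrow\quad\theta_m\le\theta, \tag{2}$$
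because $\theta$ identifies $m\vee u=m$ with $m\vee v\ge m^*$.

As in every finite lattice, $P=\{\theta_m:m\in M\}$. We recall the reason. Given $u\prec v$, choose $m$ maximal subject to $u\le m$ and $v\nleq m$. Then $m\in M$, $m\vee v=m^*$ and $m\wedge v=u$, so $\operatorname{con}(u,v)=\theta_m$. Hence every congruence is a join of congruences $\theta_m$. Moreover, each $\theta_m$ is join-irreducible. Indeed, if $\theta_m=\alpha\vee\beta$, then a sequence of $\alpha$-steps and $\beta$-steps leads from $m$ to $m^*$. Some step leaves $\{u:u\le m\}$, so (2) gives $\theta_m\le\alpha$ or $\theta_m\le\beta$.

**Lemma 3.** *For $m,n\in M$, we have $\theta_m\le\theta_n$ if and only if there is a path $m\to\cdots\to n$, possibly of length zero.*

*Proof.* Suppose that $m\to n$, say with $n\lhd m$. As $m$ is inner, there is $z$ with $m\lhd z$. Then $n\wedge z\le m$ by (1). Since $m<n^*$, the element $m$ is not between $n^*$ and $z$, so $n^*\wedge z\nleq m$ by Lemma 1. As $\theta_n$ identifies $n\wedge z$ with $n^*\wedge z$, (2) gives $\theta_m\le\theta_n$. This proves the "if" part.

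For the converse, let $S\subseteq M$ be the set of elements reachable from $m$ by a path, including $m$. Write $x\equiv y$ if
$$x\le s\iff y\le s\qquad\text{for all }s\in S.$$
This equivalence relation clearly respects joins. To see that it respects meets, let $x\equiv y$ and $x\wedge z\le s\in S$. We must show that $y\wedge z\le s$.

This is clear if $x\le s$ or $z\le s$. Otherwise $s$ is between $x$ and $z$ by Lemma 1, say $x\lhd s\lhd z$. Lemma 2(a) gives $t\in M$ with $x\le t\lhd s$ and $s\to t$. Then $t\in S$, so $y\le t$, and $y\wedge z\le t\wedge z\le s$ by (1).

Thus $\equiv$ is a congruence, and $m\not\equiv m^*$. If $\theta_m\le\theta_n$, it follows that $n\not\equiv n^*$. So some $s\in S$ satisfies $n\le s$ and $n^*\nleq s$. This forces $n=s\in S$. ∎

Every arrow starts at an inner element, and $m\to n$ implies $m^*\le n^*$. Lemma 3 therefore yields
$$\theta_m=\theta_n,\quad m\ne n\quad\Longrightarrow\quad m\text{ and }n\text{ are inner, and } m^*=n^*. \tag{3}$$

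**Lemma 4.**

(a) *A maximal element of $P$ has exactly one representative, and this representative is not inner.*

(b) *If $\theta_m\prec\alpha$ in $P$, then $m\to a$ for some representative $a$ of $\alpha$.*

(c) *Let $\alpha$ and $\beta$ be distinct upper covers of $\theta_m$ in $P$, with representatives $a$ and $b$ chosen as in* (b). *Then $m$ is between $a$ and $b$. In particular, $a\parallel b$.*

*Proof.* (a) Let $\alpha$ be maximal, and choose a representative $a$ with no other representative of $\alpha$ to its left. If $a$ were inner, Lemma 2(a) would give $n\lhd a$ with $a\to n$. Then $\theta_n=\alpha$ by maximality, contrary to the choice of $a$. So $a$ is not inner, and it is the only representative by (3).

(b) Take a path from $m$ to a representative of $\alpha$. Every element on it represents $\theta_m$ or $\alpha$, so it contains an arrow $k\to a$ with $\theta_k=\theta_m$ and $\theta_a=\alpha$. If $k=m$, we are done.

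Otherwise, by (3), $m$ is inner and $m<m^*=k^*\le a^*$. This excludes $a<m$. Also $m\ne a$, and $m<a$ would give $k<m^*\le a$, contrary to $k\parallel a$. Hence $m\parallel a$, and $m\to a$.

(c) If $a<b$, then $m\le a^*\le b$, contrary to $m\parallel b$. Likewise $b<a$ is impossible, so $a,b,m$ are pairwise incomparable. If $a$ were between $m$ and $b$, Lemma 2(b) would give $a\to b$ and hence $\alpha\le\beta$, which is false. Likewise $b$ is not between $m$ and $a$. So $m$ is between $a$ and $b$. ∎

## 4. Proof of the theorem

**(i)** Suppose that $\zeta$ is maximal in $P$ and has distinct lower covers $\xi,\eta$ with a common lower cover. By Lemma 4(c), $\xi$ and $\eta$ have incomparable representatives $x$ and $y$. Let $z$ be the unique representative of $\zeta$. By Lemma 4(b), $x\to z$ and $y\to z$.

So $x,y,z$ are pairwise incomparable, $x$ and $y$ are inner, and $z$ is not inner. By symmetry we may assume that
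$$z\lhd x\lhd y.$$
Lemma 2(a) gives $n\in M$ with $x\le n\lhd y$ and $y\to n$. We have $z\lhd n$, because each alternative is impossible:

- $n\le z$ would give $x\le z$;
- $n>z$ would give $y\le z^*\le n$;
- $n\lhd z$ would give $n\lhd x$.

Thus $n$ is between $z$ and $y$, and $n\to z$ by Lemma 2(b). Hence $\eta\le\theta_n\le\zeta$. Since $n\ne z$, we have $\theta_n\ne\zeta$. So $\theta_n=\eta$, and $n^*=y^*$ by (3).

Now $x$ is inner, $x\parallel y$, and $x\le n\le y^*$. That is, $x\to y$, so $\xi\le\eta$. This is impossible for distinct lower covers of $\zeta$.

**(ii)** Suppose that such elements exist, and let $a_i$ be the unique representative of $\alpha_i$. Apply Lemma 4(c) to representatives of $\pi_1$ and $\pi_2$. This gives representatives $x_i$ of $\xi_i$ with
$$x_1\parallel x_3\quad\text{and}\quad x_2\parallel x_4.$$
By Lemma 4, $x_i\to a_i$, $x_i\to a_{i+1}$, and $x_i$ is between $a_i$ and $a_{i+1}$. In particular $a_i\parallel a_{i+1}$ for all $i$. None of $a_i,a_{i+1},a_{i+2}$ is inner, so these three elements are not pairwise incomparable. Hence $a_i$ and $a_{i+2}$ are comparable.

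The smaller of $a_1,a_3$ and the smaller of $a_2,a_4$ have consecutive indices modulo $4$. After a cyclic shift of the indices, which preserves all the facts just listed, we have $a_1<a_3$ and $a_2<a_4$. Using (1) for the last step, we get
$$x_1\le a_1^*\wedge a_2^*\le a_3\wedge a_4\le x_3 .$$
This contradicts $x_1\parallel x_3$. ∎

## 5. Complements

Nothing in this section is needed for the proof above.

### Three other known properties

The same lemmas give the other properties of $P$ treated in [3].

*Every element of $P$ has at most two upper covers* (Grätzer [8]). If $\theta_m$ had three, then two of the representatives supplied by Lemma 4(b) would lie on the same side of $m$, contrary to Lemma 4(c).

*A maximal element of $P$ is never the only upper cover of an element* ([3, Corollary 3.5]). Let $\theta_m$ be non-maximal. Then $m$ is inner, by Lemma 3. Apply Lemma 2(a) repeatedly, first always to the left and then, starting again from $m$, always to the right. We obtain paths from $m$ to non-inner elements $u$ and $w$ with $u\lhd m\lhd w$. By Lemmas 3 and 4(a), $\theta_u$ and $\theta_w$ are distinct maximal elements above $\theta_m$. The claim follows.

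*If $|L|\ge3$, the maximal elements of $P$ split into two nonempty classes such that no two distinct members of a class have a common lower cover* ([3, Corollary 3.4]). If $P$ is an antichain, then $|P|=|M|\ge2$ by Lemma 4(a), and any split works. Otherwise, classify the maximal elements by whether their representative has an element of $L$ to its left. The elements $u$ and $w$ above show that both classes are nonempty. By Lemma 4(a) and (c), two maximal elements with a common lower cover lie in different classes.

### Starting from the $M_3$ definition

Suppose that $L$ is planar and semimodular and has no $M_3$ sublattice. Every planar lattice carries a transitive relation $\lhd$ such that $x\parallel y$ exactly when $x\lhd y$ or $y\lhd x$ [11]. The coordinates were used only to obtain such a relation, together with (1) and Lemma 1. We check the last two directly.

If $x\lhd y\lhd z$, transitivity prevents $x\wedge z$ and $x\vee z$ from lying on either side of $y$. So both are comparable with $y$, and (1) follows. Consequently, no element has three upper covers $e\lhd f\lhd g$. Indeed, $e\vee g$ would cover $e$ and $g$ and lie above $f$, so $e,f,g$ would generate $M_3$.

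Now let $m,x,z$ be as in Lemma 1. Clearly $x\parallel z$. Suppose that $x>m$, and choose $w$ with $z\wedge m\prec w\le z$. Semimodularity gives $w\vee m=m^*\le x$. Then $w\le x\wedge z\le m$, a contradiction. So $x\parallel m$, and likewise $z\parallel m$.

If $m$ is not between $x$ and $z$, we may assume that $z$ is between $x$ and $m$. Put $u=x\wedge z$ and $v=z\wedge m$. Then $u\le v$, and $x\wedge m=u$ by (1). Choose
$$u\prec x'\le x,\qquad v\prec z'\le z,\qquad v\prec m'\le m.$$
Since $x'\nleq z$ and $x'\nleq m$, the elements $x'\vee v$, $z'$ and $m'$ are three distinct upper covers of $v$, a contradiction.
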